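\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\title[Nine generators by counting components]{The nine generators of the skein space of the 3-torus, by counting components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Carrega's theorem that nine explicit links generate the skein vector space of the 3-torus. All the relations needed among straight links are read off from the resolutions of two curves on a 2-torus. The proof uses only the Kauffman relations and the classification of simple closed curves on the 2-torus. In particular it does not use the Frohman--Gelca formula.
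\end{abstract}

\maketitle

\section{Introduction}

The relations that define the \emph{Kauffman bracket} \cite{Kauffman} are local, so they make sense for framed links in any oriented 3-manifold $M$. Linear combinations of framed links, taken modulo these relations, form the \emph{skein module} of Przytycki \cite{Przytycki} and Turaev \cite{Turaev}. Over the field $\Q(A)$ it is called the \emph{skein space} $K(M)$. Gunningham, Jordan and Safronov \cite{GJS} proved that $K(M)$ has finite dimension whenever $M$ is closed, but their argument does not produce generators. For the 3-torus, generators had been found earlier.

\begin{theo}[Carrega \cite{Carrega}]
The space $K(T^3)$ is generated by nine elements: the empty link, seven straight curves representing the non-zero classes of $H_1(T^3;\Z_2)$, and a skein $\alpha$ that equals two parallel copies of any straight simple closed curve.
\end{theo}

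Carrega's proof rests on the product-to-sum formula of Frohman and Gelca \cite{FG} for the Chebyshev basis of the skein algebra of the 2-torus. From this formula he obtains five generators of the quotient of that algebra by the span of the commutators, a quotient also computed by McLendon \cite{McLendon}. He then compares the different 2-tori in $T^3$, through a case analysis with matrices of $SL_3(\Z)$ and a lemma on their intersections. Later Kinnear \cite{Kinnear} computed the dimension for all mapping tori of $T^2$, and Gunningham, Jordan and Vazirani \cite{GJV} computed it for the $SL_N$ skein spaces of $T^3$. Both papers work with the Hochschild homology of the skein category of $T^2$.

Here we prove the theorem directly from the skein relations. Take two straight curves on a 2-torus in $T^3$ that cross $n$ times. It does not matter which one lies on top, because either can be slid once around $T^3$. Resolving the crossings gives a single identity. For $n\geq 3$ it expresses $n$ parallel curves through links with fewer components. For $n=1,2$ it has just two terms, and it changes the direction of the curves. To compare two directions we apply it twice, passing through a direction \emph{outside} a plane that contains them both. We therefore need no Chebyshev polynomials, no product formula, no computation of the commutator quotient and no case analysis on coordinates.

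Several ingredients come from earlier work. The sliding argument and the reduction to straight links (Lemma~\ref{lem:diagrams}) are Carrega's, and diagrams of links in the product of a surface and a circle go back to Dabkowski and Mroczkowski \cite{DM}. The closest other work is that of Detcherry and Wolff \cite{DW} on $\Sigma\times S^1$, for $\Sigma$ of genus at least $2$. The two curves of Lemma~\ref{lem:two} and the count for $n\geq 3$ are a genus one version of their ``torus relation'' \cite[Section~3.1]{DW}. What we add is the observation that on $T^3$ the same state sum, read also at $n=1,2$, replaces every use of the product formula, together with the two-step comparison of directions in Lemma~\ref{lem:directions}. All three lemmas are proved in full below.

\section{The result}

\subsection{Definition of skein module}

Fix a commutative unital ring $R$ and a unit $A\in R$.

\begin{defn}
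The \emph{skein module} $KM(M;R,A)$ of an oriented 3-manifold $M$ is the $R$-module generated by the isotopy classes of framed links in $M$, the empty link $\varnothing$ among them, with the relations
$$
L_\times = A\,L_0 + A^{-1}L_\infty , \qquad L\sqcup \bigcirc = (-A^2-A^{-2})\,L .
$$
Here $L_0$ and $L_\infty$ are the two smoothings of a crossing of $L_\times$ inside a ball, and $\bigcirc$ is a trivially framed unknot in a ball disjoint from $L$. The \emph{skein space} is $K(M):=KM(M;\Q(A),A)$.
\end{defn}

Switching a crossing exchanges the coefficients of its two smoothings. A full twist of the framing multiplies a link by $-A^{\pm 3}$, so framings may be chosen freely when we look for a generating set.

\subsection{Straight links}

Write $T^3=\R^3/\Z^3$. A vector of $\Z^3$ is \emph{primitive} if the greatest common divisor of its coordinates is $1$.

\begin{defn}
Let $v=(p,q,r)$ be primitive. A \emph{straight curve} of direction $v$ is a translate of the circle $\R v/\Z v\subset T^3$, framed by a constant vector not parallel to $v$. For $n\geq 0$, the \emph{straight link} $[v]^n$ is the union of $n$ disjoint such curves. Thus $[v]^0=\varnothing$, and we write $[v]$ or $[p,q,r]$ for $[v]^1$.
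\end{defn}

Up to isotopy the choices are irrelevant, since $\R^3\setminus\R v$ is connected, and so is the space of $n$-tuples of distinct points in the 2-torus $T^3/(\R v/\Z v)$.

\begin{defn}
A pair $(v,w)$ is \emph{primitive} if it extends to a basis $(v,w,z)$ of $\Z^3$. Its \emph{standard torus} is $T=(\R v+\R w)/(\Z v+\Z w)$. We then have $T^3=T\times(\R z/\Z z)$. Diagrams on $T$ carry the blackboard framing, which is the one given by $z$.
\end{defn}

\begin{rem}\label{rem:multicurve}
A diagram on $T$ with no crossings and $m$ components is a scalar multiple of a straight link with at most $m$ components. Indeed, the contractible components bound discs, and the second relation removes them, innermost first. The remaining ones are disjoint essential simple closed curves on a 2-torus. Hence they are isotopic to parallel straight curves, whose direction is, up to sign, the homology class of any one of them.
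\end{rem}

\subsection{Two curves on a 2-torus}

\begin{lem}\label{lem:two}
Let $(v,w)$ be a primitive pair. Then in $K(T^3)$:
\begin{enumerate}
\item $[v]=[v+2w]$;
\item $[v]^2=[v+w]^2$;
\item for $n\geq 3$, $[v]^n$ is a linear combination of straight links with fewer than $n$ components.
\end{enumerate}
\end{lem}

\begin{proof}
Let $n\geq 1$. On the standard torus of $(v,w)$, let $a$ and $b$ be the straight curves through the origin with directions $w$ and $nv+w$, oriented by these vectors. They meet at the $n$ points $P_i=\frac in w$, $i\in\Z/n\Z$. These points cut $a$ and $b$ into arcs $a_i$ and $b_i$, both running from $P_i$ to $P_{i+1}$, with displacement vectors $\frac 1n w$ and $v+\frac 1n w$ respectively (Fig.~\ref{fig:two}).

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=1.25]
\begin{scope}
  \draw[gray,dashed] (0,0) rectangle (3,3);
  \draw[thick] (1.5,0)--(1.5,3);
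  \foreach \k in {0,1,2}{
    \draw[thick] (0,\k)--(3,\k+1);
    \fill (1.5,\k+0.5) circle (1.5pt);
    \node at (1.73,\k+0.33) {\scriptsize $P_{\k}$};
  }
  \node at (1.3,1) {\scriptsize $a_0$};
  \node at (1.3,2) {\scriptsize $a_1$};
  \node at (2.5,1.02) {\scriptsize $b_0$};
  \node at (0.5,1.35) {\scriptsize $b_0$};
  \node at (2.5,2.02) {\scriptsize $b_1$};
  \node at (0.5,2.35) {\scriptsize $b_1$};
\end{scope}
\begin{scope}[xshift=4.2cm]
  \draw[gray,dashed] (0,0) rectangle (3,3);
  \clip (0,0) rectangle (3,3);
  \foreach \k in {-1,0,1,2}{
    \draw[thick,rounded corners=10pt]
      (0,\k+1)--(1.5,\k+1.5)--(1.5,\k+0.5)--(3,\k+1);
  }
\end{scope}
\end{tikzpicture}
\caption{The curves $a$ and $b$ (left) and the state $s_0=[v]^n$ (right), for $n=3$. Opposite sides of each square are identified, $v$ is horizontal and $w$ is vertical.}
\label{fig:two}
\end{figure}

Call a smoothing at $P_i$ \emph{reversing} if it joins the two incoming ends to each other and the two outgoing ends to each other. Call the other smoothing \emph{coherent}. A \emph{state} $s$ is a choice of smoothing at each $P_i$, and we also write $s$ for the resulting link. Let $k(s)$ be the number of reversing smoothings minus the number of coherent ones.

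The links $(a+tz)\cup b$, for $0<t<1$, form an isotopy from ``$a$ over $b$'' to ``$a$ under $b$''. In each of these two diagrams the crossings are translates of one another. So one diagram equals $\sum_s A^{k(s)}s$ and the other equals $\sum_s A^{-k(s)}s$, and we get
\begin{equation}\label{eq:states}
\sum_s \bigl(A^{k(s)}-A^{-k(s)}\bigr)\,s=0 .
\end{equation}
The state $s_0$ in which all smoothings are reversing consists of the $n$ loops $a_i\cup b_i$, each of homology class $\pm v$. Hence $s_0=[v]^n$, and its coefficient $A^n-A^{-n}$ is invertible.

(1) For $n=1$ the only other state has $k=-1$. It is the loop $a_0b_0$, of class $v+2w$. So \eqref{eq:states} reads $(A-A^{-1})\bigl([v]-[v+2w]\bigr)=0$.

(2) For $n=2$ the two mixed states have $k=0$ and drop out. The state with $k=-2$ consists of the loops $a_0b_1$ and $b_0a_1$, each of class $v+w$. So \eqref{eq:states} reads $(A^2-A^{-2})\bigl([v]^2-[v+w]^2\bigr)=0$.

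(3) Along each component of a state, arcs of $a$ and arcs of $b$ alternate. There are $2n$ arcs in all, so a state has at most $n$ components, and if it has $n$ then each is of the form $a_i\cup b_j$. In that case $\{P_i,P_{i+1}\}=\{P_j,P_{j+1}\}$, which forces $i=j$ because $n\geq 3$. Thus every state other than $s_0$ has fewer than $n$ components. Solve \eqref{eq:states} for $s_0$ and apply Remark~\ref{rem:multicurve}.
\end{proof}

\subsection{Changing direction}

\begin{lem}\label{lem:directions}
Let $v,v'\in\Z^3$ be primitive. Then $[v]^2=[v']^2$ in $K(T^3)$. If $v\equiv v' \pmod 2$, then also $[v]=[v']$.
\end{lem}

\begin{proof}
Let $\Lambda$ be the group of integer points of a rational plane through $0$, $v$ and $v'$. The quotient $\Z^3/\Lambda$ is torsion free of rank one, so $\Z^3=\Lambda\oplus\Z w$ for some $w$. Each of $v$, $v'$ belongs to some basis of $\Lambda$. Therefore $(v,w)$ is a primitive pair, and so is $(v',w')$ for every $w'\in w+\Lambda$.

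Taking $w'=w+v-v'$, Lemma~\ref{lem:two}(2) gives
$$
[v]^2=[v+w]^2=[v'+w']^2=[v']^2 .
$$
If $v\equiv v'\pmod 2$, then $\frac12(v-v')\in\Lambda$. Taking $w'=w+\frac12(v-v')$, Lemma~\ref{lem:two}(1) gives
\[
[v]=[v+2w]=[v'+2w']=[v'] . \qedhere
\]
\end{proof}

\subsection{Diagrams}

\begin{lem}\label{lem:diagrams}
The straight links generate $K(T^3)$.
\end{lem}

\begin{proof}
Let $\pi:T^3=T^2\times S^1\to T^2$ forget the last coordinate. Put a link $L$ in general position, so that $\pi|_L$ is an immersion whose only multiple points are finitely many transverse double points, and frame $L$ by $(0,0,1)$. The fibre over a double point meets $L$ twice. A thin neighbourhood of an arc of the fibre joining these two points is a ball in which $L$ has one crossing. Both smoothings of this crossing remove the double point and create no new one. Hence it is enough to consider links $L$ such that $\pi(L)$ is a disjoint union of simple closed curves.

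In this case some essential simple closed curve $c\subset T^2$ misses $\pi(L)$. If $\pi(L)$ has an essential component, take a parallel copy of it. Otherwise $\pi(L)$ lies in finitely many disjoint discs, and we take $c$ outside them. After an isotopy of $T^2$, extended to $T^2\times S^1$ by the identity on $S^1$, the curve $c$ is straight and passes through the origin. Then $T=c\times S^1$ is a standard torus, and $L$ lies in $T^3\setminus T=T\times(0,1)$. So $L$ has an ordinary link diagram on $T$. Resolve its crossings and apply Remark~\ref{rem:multicurve}.
\end{proof}

\subsection{Generators for the 3-torus}

\begin{theo}\label{theo:main}
The skein $\alpha:=[v]^2\in K(T^3)$ is the same for all primitive vectors $v$, and $K(T^3)$ is generated by
$$
\varnothing,\ \ [1,0,0],\ \ [0,1,0],\ \ [0,0,1],\ \ [1,1,0],\ \ [1,0,1],\ \ [0,1,1],\ \ [1,1,1],\ \ \alpha .
$$
\end{theo}

\begin{proof}
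The links $[v]^n$ generate $K(T^3)$ by Lemma~\ref{lem:diagrams}. Every primitive vector belongs to a primitive pair, so by Lemma~\ref{lem:two}(3) and induction on $n$ those with $n\leq 2$ suffice. By Lemma~\ref{lem:directions}, all the links $[v]^2$ give the same skein, and $[v]$ does not change when each coordinate of $v$ is replaced by its residue in $\{0,1\}$. These residues are not all zero, since $v$ is primitive.
\end{proof}

\begin{rem}
Apart from powers of $A$, we divided only by the elements $A^n-A^{-n}=A^{-n}(A^{2n}-1)$ with $n\geq 1$. Hence, as in \cite{Carrega}, the theorem holds for $KM(T^3;R,A)$ whenever $A^n-1$ is a unit of $R$ for all $n\geq 1$. This includes $R=\mathbb{C}$ with $A$ non-zero and not a root of unity.
\end{rem}

\subsection{Linear independence}

Carrega asked whether the nine generators are linearly independent over $\Q(A)$, and Gilmer \cite{Gilmer} proved that they are. His result is not used above. It shows that the list in Theorem~\ref{theo:main} is a basis of $K(T^3)$, and so cannot be shortened.

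\end{document}
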